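\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cI{\mathcal I}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\bn{\mathbf n}
\def\eps{\varepsilon}
\def\sign{\operatorname{sign}}

\begin{document}

\title{A necessary and sufficient condition for uniqueness of strong solutions to stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. Among maximal monotone graphs with full domain and range, we determine those for which the stochastic porous media equation has a unique strong solution. The noise coefficient is only assumed Lipschitz in $H^{-1}$. A strong solution with continuous paths always exists. It is the only one if two explicit integrals, which measure the asymmetry of the graph at infinity, both diverge. Otherwise there are infinitely many strong solutions, for every initial datum and every noise coefficient.

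\section{Introduction}

Let $\cO$ be a bounded open subset of $\R^d$, $d\ge1$. We ask for which nonlinearities $\Psi$ the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)-\Delta\Psi(X(t))\,dt\ni B(X(t))\,dW(t)\quad\text{in }(0,T)\times\cO,\\
\Psi(X(t))\ni0\quad\text{on }(0,T)\times\partial\cO,\\
X(0)=x\in H:=H^{-1}(\cO)
\end{array}\right.
\end{equation}
has exactly one strong solution. Here $W$ is a cylindrical Wiener process and $\Psi=\partial j$ is a maximal monotone graph whose domain and range are $\R$.

The variational method of Krylov and Rozovskii \cite{KR} was extended in \cite{RRW} to continuous $\Psi$ for which $u\Psi(u)$ is comparable to an even $\Delta_2$-regular Young function. Multivalued graphs of polynomial growth are treated in \cite{RWX}. Barbu, Da Prato and R\"ockner \cite{BDR} (see also \cite{BDRbook}) need neither continuity nor a growth bound. They obtain a unique strong solution, with weakly continuous paths, provided that
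\begin{equation}\label{sym}
\limsup_{|u|\to\infty}\frac{j(-u)}{j(u)}<\infty
\end{equation}
and that $B$ is Lipschitz from $H$ to the Hilbert--Schmidt operators with values in $D((-\Delta)^\gamma)$, $\gamma>d/2$. Marinelli and Scarpa \cite{MS1,MS2,MS3} developed this $L^1$ method for semilinear and divergence form equations, again under a condition of type \eqref{sym}. Limit solutions and variational inequalities \cite{GT,GR} give other notions of solution for singular $\Psi$, but they do not tell whether the equation itself determines $X$.

We find the exact condition that has to replace \eqref{sym}. Normalize $j(0)=0$, let $j^*$ be the conjugate of $j$, and for $L>0$ write
$$
\{j\le L\}=[-r_-(L),r_+(L)],\qquad \{j^*\le L\}=[-\rho_-(L),\rho_+(L)].
$$
The four functions $r_\pm,\rho_\pm$ are increasing and concave. Put
\begin{equation}\label{I}
\cI_+=\int_1^\infty r_+'(L)\,\rho_-'(L)\,dL,\qquad
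\cI_-=\int_1^\infty r_-'(L)\,\rho_+'(L)\,dL .
\end{equation}
By Theorem \ref{main}, strong solutions in the sense of \cite{BDR} are unique if and only if $\cI_+=\cI_-=\infty$. The answer does not depend on $x$, $B$, $T$, $\cO$ or $d$. For example, let $m,n>0$, $q\ge0$ and
\begin{equation}\label{ex}
\Psi(u)=u^m\log^q(e+u)\quad(u\ge0),\qquad \Psi(u)=-|u|^n\quad(u<0).
\end{equation}
Then uniqueness holds exactly when $m=n$ and $q\le m+1$, whereas \eqref{sym} requires $m=n$ and $q=0$. Existence, with strongly continuous paths, needs no symmetry and no smoothness of the noise (Theorem \ref{exist}).

The existence proof takes from \cite{BDR} the use of weak $L^1$ compactness and of Jensen's inequality for a sub-Markovian regularization. As in \cite{MS3}, the limit is taken in all variables at once. Errors are measured by the Fenchel gap, as in the Br\'ezis--Ekeland principle \cite{BE}. For uniqueness we truncate the difference of two solutions by a parabolic obstacle problem with an adjustable time scale. The $L^1$ estimate behind this is that of Br\'ezis and Strauss \cite{BS}, and obstacle problems were used in place of the Calder\'on--Zygmund decomposition in \cite{OSS}. For non-uniqueness we use a staircase laminate, a device due to Faraco \cite{F} (see also \cite{CFM}, and \cite{CT} for the $p$-Laplacian). We laminate the potential $j$ and solve the resulting equations, which keeps the construction adapted and allows arbitrary data. Divergence conditions similar in spirit to ours govern the integrability of Jacobians; see \cite{IS,KKMOZ}.

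\subsection{Notations}

Let $Q_T=(0,T)\times\cO$ and $\cQ=\Omega\times Q_T$, with the product measures; we usually omit differentials. A function on $\cQ$ is {\em predictable} if it is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\cO$.

We write $A=-\Delta$ for the Dirichlet Laplacian, $P_\eps=e^{-\eps A}$ and $f_\eps=P_\eps f$. Only the following property of $A$ is used.\medskip

\noindent $(A)$ {\it $A$ is self-adjoint on $L^2(\cO)$, $A\ge c>0$, and each $P_\eps$, $\eps>0$, is sub-Markovian and bounded from $L^1(\cO)$ to $L^\infty(\cO)$.}\medskip

It follows that $A^{-1}$ is compact on $L^2(\cO)$ and bounded on $L^\infty(\cO)$, that $A$ has an orthonormal basis $\{e_m\}$ of bounded eigenfunctions, and that $P_\eps$ is a strongly continuous contraction semigroup on $L^1(\cO)$. For convex $k:\R\to\R$ with $k(0)=0$ we have Jensen's inequality $k(P_\eps f)\le P_\eps k(f)$ whenever $f,k(f)\in L^1(\cO)$.

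The space $H$ is the dual of $H^1_0(\cO)=D(A^{1/2})$, with norm $|f|_{-1}=|A^{-1/2}f|_{L^2}$ and scalar product $\langle\cdot,\cdot\rangle_{-1}$. Elements of $L^1(\cO)$ and of $H$ are determined by their coefficients $(f,e_m)$, and identities between them, or involving $A$, are read coefficientwise. The norm of the Hilbert--Schmidt space $L_{HS}(L^2(\cO),H)$ is $\|\cdot\|$. By $\cS$ we denote the Banach space of adapted processes with continuous paths in $H$ and
$$
\|X\|_\cS^2=\E\sup_{t\le T}|X(t)|_{-1}^2<\infty .
$$
The {\em Fenchel gap} of a convex function $k$ is
$$
g_k(u,v)=k(u)+k^*(v)-uv\ge0 .
$$
It vanishes if and only if $v\in\partial k(u)$. We set $\sign0=0$.

\section{The main result}

\subsection{Hypotheses}

\noindent $(H_1)$ {\it $W$ is a cylindrical Wiener process on $L^2(\cO)$ over a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\P)$ satisfying the usual conditions.}\medskip

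\noindent $(H_2)$ {\it $B:H\to L_{HS}(L^2(\cO),H)$ is Lipschitz continuous.}\medskip

\noindent $(H_3)$ {\it $\Psi$ is maximal monotone, $0\in\Psi(0)$ and $D(\Psi)=R(\Psi)=\R$.}\medskip

Under $(H_3)$ the functions $j$ and $j^*$ are finite, nonnegative and superlinear, and they vanish at $0$. Let $\Gamma\subset\R^2$ be the graph of $\Psi$ and put
$$
J(u,v)=j(u)+j^*(v),
$$
so that $J(u,v)=uv$ on $\Gamma$. With right derivatives, set $a_\pm=1/\rho_\pm'$ and $b_\pm=1/r_\pm'$. These functions are positive and nondecreasing, they tend to $\infty$, and
\begin{equation}\label{ab}
\pm(r_\pm(L),b_\pm(L))\in\Gamma,\qquad \pm(a_\pm(L),\rho_\pm(L))\in\Gamma .
\end{equation}
The notion of solution is that of \cite{BDR}.

\begin{Definition}\label{def}
A strong solution of \eqref{eq} is an adapted process $X\in C([0,T];L^2(\Omega;H))\cap L^1(\cQ)$, with weakly continuous paths in $H$, for which there is $\eta\in L^1(\cQ)$ with the following properties: $\eta\in\Psi(X)$ a.e., $J(X,\eta)\in L^1(\cQ)$, and, almost surely, $t\mapsto\int_0^t\eta\,ds$ is weakly continuous in $H^1_0(\cO)$ and
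$$
X(t)+A\int_0^t\eta\,ds=x+\int_0^tB(X)\,dW,\qquad t\in[0,T].
$$
\end{Definition}
The equation shows that $\eta$ is determined by $X$. Both have predictable versions.

\begin{Theorem}\label{main}
Assume $(H_1)$--$(H_3)$ and let $x\in H$.

{\rm(i)} If $\cI_+=\cI_-=\infty$, then \eqref{eq} has exactly one strong solution.

{\rm(ii)} If $\cI_+<\infty$ or $\cI_-<\infty$, then \eqref{eq} has infinitely many strong solutions in $\cS$.
\end{Theorem}

The proof is in Section 4. It rests on Section 3, where we show that in both cases one solution is singled out by its energy balance.

\begin{Theorem}\label{exist}
Assume $(H_1)$--$(H_3)$. For every $x\in H$ there is exactly one strong solution $X=X(\cdot,x)\in\cS$ such that
\begin{equation}\label{enineq}
\frac12\E|X(T)|_{-1}^2+\int_\cQ X\eta\le\frac12|x|_{-1}^2+\frac12\E\int_0^T\|B(X)\|^2 .
\end{equation}
With $G=B(X)$ it satisfies, almost surely for all $t\in[0,T]$,
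\begin{equation}\label{ito}
\frac12|X(t)|_{-1}^2+\int_0^t\!\!\int_\cO X\eta=\frac12|x|_{-1}^2+\int_0^t\langle X,G\,dW\rangle_{-1}+\frac12\int_0^t\|G\|^2 .
\end{equation}
Moreover $\|X(\cdot,x)-X(\cdot,y)\|_\cS\le C|x-y|_{-1}$, where $C$ depends only on $T$ and the Lipschitz constant of $B$.
\end{Theorem}

\begin{Remark}\em
Case (i) applies unless $r_+(L)/r_-(L)$ tends to $0$ or to $\infty$. Indeed, let $\cI_+<\infty$. For $L\ge L_0$ we have
$$
r_+'(L)\rho_-(L)\le r_+'(L)\rho_-(L_0)+\int_{L_0}^\infty r_+'\rho_-',
$$
so $r_+'\rho_-\to0$. Likewise $r_+\rho_-'\to0$, and hence $r_+\rho_-=o(L)$. The inequality $j^*(j(u)/u)\le j(u)$ gives $r_-\rho_-\ge L$. Thus $r_+/r_-\to0$. The case $\cI_-<\infty$ is symmetric.

Under \eqref{sym} there is $M\ge1$ with $j(-u)\le Mj(u)\le j(Mu)$ for large $|u|$, so $1/M\le r_+/r_-\le M$ for large $L$. The main theorem of \cite{BDR} is therefore a special case of Theorems \ref{main} and \ref{exist}. Uniqueness also holds if $\Psi(u)=e^u-1$ for $u\ge0$ and $\Psi(u)=1-e^{-2u}$ for $u<0$, where \eqref{sym} fails. In example \eqref{ex} the integrands of $\cI_\pm$ are comparable at infinity to
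$$
L^{-1}\Big(L^{\frac1{m+1}-\frac1{n+1}}(\log L)^{-\frac q{m+1}}\Big)^{\pm1},
$$
which gives the threshold stated there.
\end{Remark}

\begin{Remark}\em
Both theorems hold for every operator with property $(A)$, with $D(A^{1/2})$ in place of $H^1_0(\cO)$. This includes fractional Dirichlet Laplacians and symmetric uniformly elliptic operators in divergence form with measurable coefficients. We do not treat graphs with $D(\Psi)\ne\R$ or $R(\Psi)\ne\R$, for which the energy no longer gives weak compactness in $L^1$.
\end{Remark}

\section{Proof of Theorem \ref{exist}}

\subsection{The energy balance}

By {\em data} we mean $x\in H$ together with a predictable process $G$ such that $\E\int_0^T\|G\|^2<\infty$. A pair $z=(X,\eta)$ of predictable functions on $\cQ$ is {\em admissible} with data $(x,G)$ if $J(z)\in L^1(\cQ)$, $X$ is an adapted weakly continuous process in $H$ with $\E\sup_t|X(t)|_{-1}^2<\infty$, and almost surely
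\begin{equation}\label{lin}
X(t)+A\int_0^t\eta\,ds=x+\int_0^tG\,dW,\qquad t\in[0,T].
\end{equation}
Applying $A^{-1}$ shows that $\int_0^\cdot\eta\,ds$ is then weakly continuous in $H_0^1(\cO)$. No relation between $\eta$ and $\Psi(X)$ is required. An admissible pair is {\em regular} if $X_\eps\eta_\eps\to X\eta$ in $L^1(\cQ)$ as $\eps\to0$. Put
$$
\cD_z(s,t)=\frac12\E|X(s)|_{-1}^2-\frac12\E|X(t)|_{-1}^2+\frac12\E\int_s^t\|G\|^2 .
$$

\begin{Lemma}\label{energy}
Let $z=(X,\eta)$ be admissible with data $(x,G)$.

{\rm(a)} $X\eta\in L^1(\cQ)$, and $\cD_z(s,t)\le\E\int_s^t\int_\cO X\eta$ for $0\le s<t\le T$.

{\rm(b)} If $\int_\cQ X\eta\le\cD_z(0,T)$, then $z$ is regular.

{\rm(c)} If $z$ is regular, then \eqref{ito} holds, $X\in\cS$, and equality holds in {\rm(a)}.

{\rm(d)} If $z$ is regular and $\tilde z=(\tilde X,\tilde\eta)$ is regular with data $(\tilde x,\tilde G)$, then \eqref{ito} holds with $\le$ in place of $=$ for the pair $z-\tilde z$ and the data $(x-\tilde x,G-\tilde G)$.
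\end{Lemma}
{\bf Proof}. Since $AP_\eps$ is bounded from $L^1(\cO)$ to $H$, the process $X_\eps$ is a continuous semimartingale in $H$. By the usual It\^o formula, \eqref{ito} holds for $(X_\eps,\eta_\eps)$ and the data $(x_\eps,G_\eps)$. The stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality. Hence
\begin{equation}\label{lim}
\E\int_s^t\!\!\int_\cO X_\eps\eta_\eps\to\cD_z(s,t).
\end{equation}
The inequalities of Young and Jensen give
$$
f^\eps:=P_\eps J(z)-X_\eps\eta_\eps\ge0 .
$$
Moreover $P_\eps J(z)\to J(z)$ in $L^1(\cQ)$, and $f^\eps\to f:=J(z)-X\eta$ in measure. Fatou's lemma and \eqref{lim} give (a). Under the assumption of (b) we get $\lim\int_\cQ f^\eps\le\int_\cQ f$. So $f^\eps\to f$ in $L^1(\cQ)$ by Scheff\'e's lemma, which proves (b).

By dominated convergence, $\int_0^T|P_{2\eps}X-X|_{-1}^2\|G\|^2\to0$ almost surely. So the stochastic integrals in the regularized formula converge in probability, uniformly in $t$. If $z$ is regular, the integrals $\int_0^t\int_\cO X_\eps\eta_\eps$ do the same, and \eqref{ito} follows for all $t$ outside a single null set. Thus $|X(\cdot)|_{-1}$ is continuous. Together with weak continuity this gives $X\in\cS$. Equality in (a) follows from \eqref{lim}.

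For (d) apply It\^o's formula to $X_\eps-\tilde X_\eps$ and expand $(X_\eps-\tilde X_\eps)(\eta_\eps-\tilde\eta_\eps)$. Along a subsequence, all terms except the two mixed products converge almost surely as in (c). Since $X_\eps\tilde\eta_\eps\le P_\eps J(X,\tilde\eta)$, Fatou's lemma for fixed $\omega$ yields
$$
\limsup_{\eps\to0}\int_0^t\!\!\int_\cO X_\eps\tilde\eta_\eps\le\int_0^t\!\!\int_\cO X\tilde\eta\quad\text{for all }t .
$$
The same holds for $\tilde X_\eps\eta_\eps$. Both products enter with a minus sign, and (d) follows. $\Box$\bigskip

Section 4 requires existence for a slightly larger class of potentials. Let $\cK$ be the set of convex functions $k:\R\to\R$ with $\|k-j\|_\infty<\infty$. Note that $\|k^*-j^*\|_\infty=\|k-j\|_\infty$, so
\begin{equation}\label{comp}
|k(u)+k^*(v)-J(u,v)|\le2\|k-j\|_\infty .
\end{equation}
A {\em field} is a map $k:Q_T\to\cK$ that is constant on each set of a finite Borel partition of $Q_T$. We suppress its dependence on $(t,\xi)\in Q_T$.

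\begin{Proposition}\label{fields}
Let $k$ be a field.

{\rm(a)} For all data $(x,G)$ there is a unique regular pair with $\eta\in\partial k(X)$ a.e.

{\rm(b)} For $x\in H$ there is a unique regular pair $z^k=(X^k,\eta^k)$ with data $(x,B(X^k))$ and $\eta^k\in\partial k(X^k)$ a.e. Every regular pair $\tilde z$ with data $(\tilde x,\tilde G)$ satisfies
\begin{equation}\label{stab}
\|X^k-\tilde X\|_\cS^2\le C\Big(|x-\tilde x|_{-1}^2+\E\int_0^T\|\tilde G-B(\tilde X)\|^2+\int_\cQ g_k(\tilde z)\Big),
\end{equation}
where $C$ depends only on $T$ and the Lipschitz constant of $B$.
\end{Proposition}
The next three subsections contain the proof.

\subsection{A-priori estimates}

For $\lambda>0$ let $(\partial k)_\lambda=\lambda^{-1}(1-(1+\lambda\partial k)^{-1})$, and consider
$$
dX^\lambda+A\eta^\lambda dt=G\,dW,\qquad \eta^\lambda=(\partial k)_\lambda(X^\lambda)+\lambda X^\lambda,\qquad X^\lambda(0)=x .
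$$
The nonlinearity is Lipschitz, strongly monotone and bounded at $0$, uniformly in $(t,\xi)$. So the drift is Lipschitz, monotone and coercive in the Gelfand triple $V\subset H\subset V^*$ with $V=L^2(\cO)$. The variational theory (\cite{KR}, \cite[Theorems 4.2.4 and 4.2.5]{LR}) provides a solution $X^\lambda\in\cS\cap L^2(\cQ)$, and $(X^\lambda,\eta^\lambda)$ satisfies \eqref{ito}.

Put $\zeta^\lambda=(\partial k)_\lambda(X^\lambda)$ and $y^\lambda=X^\lambda-\lambda\zeta^\lambda$. Then $\zeta^\lambda\in\partial k(y^\lambda)$, and therefore
\begin{equation}\label{prod}
X^\lambda\eta^\lambda=k(y^\lambda)+k^*(\zeta^\lambda)+\lambda|\zeta^\lambda|^2+\lambda|X^\lambda|^2 .
\end{equation}
From \eqref{ito}, \eqref{comp} and the Burkholder--Davis--Gundy inequality we obtain
\begin{equation}\label{apriori}
\sup_\lambda\Big(\|X^\lambda\|_\cS^2+\int_\cQ\big[J(y^\lambda,\zeta^\lambda)+\lambda|\zeta^\lambda|^2+\lambda|X^\lambda|^2\big]\Big)<\infty .
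\end{equation}

\subsection{Convergence for $\lambda\to0$}

Since $J$ is superlinear, the Dunford--Pettis theorem gives a sequence $\lambda\to0$ along which $(y^\lambda,\zeta^\lambda)$ converges weakly in $L^1(\cQ)$ to a predictable pair $z=(X,\eta)$. By weak lower semicontinuity, $J(z)\in L^1(\cQ)$. By \eqref{apriori}, $\lambda\zeta^\lambda$ and $\lambda X^\lambda$ tend to $0$ in $L^2(\cQ)$, so $(X^\lambda,\eta^\lambda)$ has the same weak limit.

For all $m$ and $t$, the coefficient $(X^\lambda(t),e_m)$ converges to
$$
c_m(t)=\Big(x+\int_0^tG\,dW,e_m\Big)-\int_0^t(\eta,Ae_m)\,ds
$$
weakly in $L^1(\Omega)$, and hence, being bounded, weakly in $L^2(\Omega)$. The processes $c_m$ are continuous. Apply weak lower semicontinuity to \eqref{apriori} for finitely many $m$ and $t$, and then monotone convergence. This shows that the $c_m(t)$ are the coefficients of an adapted $H$-valued process whose supremum norm is square integrable. That process is weakly continuous and is a version of $X$. Thus $z$ is admissible, and $X^\lambda(T)\to X(T)$ weakly in $L^2(\Omega;H)$.

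Now \eqref{prod}, the formula \eqref{ito} for $X^\lambda$, and Lemma \ref{energy}(a) give
$$
\int_\cQ[k(X)+k^*(\eta)]\le\liminf_{\lambda\to0}\int_\cQ X^\lambda\eta^\lambda\le\cD_z(0,T)\le\int_\cQ X\eta .
$$
As $g_k\ge0$, equality holds throughout. So $\eta\in\partial k(X)$ a.e., and $z$ is regular by Lemma \ref{energy}(b).

\subsection{Stability and multiplicative noise}

If $\eta\in\partial k(X)$, Young's inequality gives $-(X-\tilde X)(\eta-\tilde\eta)\le g_k(\tilde z)$ for any $\tilde z$. If moreover $z$ and $\tilde z$ are regular, Lemma \ref{energy}(d) and the Burkholder--Davis--Gundy inequality yield
\begin{equation}\label{stab0}
\E\sup_{s\le t}|X(s)-\tilde X(s)|_{-1}^2\le C\Big(|x-\tilde x|_{-1}^2+\E\int_0^t\|G-\tilde G\|^2+\int_\cQ g_k(\tilde z)\Big)
\end{equation}
with an absolute constant $C$. This gives uniqueness in (a).

Consider the map that sends $Y\in\cS$ to the solution in (a) with data $(x,B(Y))$. By \eqref{stab0} and $(H_2)$, some iterate of this map is a contraction of $\cS$. Its unique fixed point is $X^k$. Estimate \eqref{stab} follows from \eqref{stab0} and Gronwall's lemma. Proposition \ref{fields} is proved.\medskip

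Take $k=j$. Then $X^j$ is a strong solution, and it satisfies \eqref{enineq}, \eqref{ito} and the Lipschitz estimate. Conversely, a strong solution in $\cS$ that satisfies \eqref{enineq} is regular by Lemma \ref{energy}(b), so it equals $X^j$. This proves Theorem \ref{exist}. $\Box$

\section{Proof of Theorem \ref{main}}

\subsection{Uniqueness}

Part (i) follows from two deterministic lemmas. The first does not involve $\Psi$.

\begin{Lemma}\label{trunc}
Let $u,v\in L^1(Q_T)$ satisfy $uv\ge0$ a.e.\ and $u(t)+A\int_0^tv\,ds=0$ for a.e.\ $t$. For $a,b>0$ put
$$
\delta=b\int_{Q_T}(|u|-a)^++a\int_{Q_T}(|v|-b)^+ .
$$
Then, with $C$ depending only on $A$ and $\cO$,
$$
\sup_{t\le T}\Big|\int_0^tv\,ds\Big|_{L^1(\cO)}\le C\sqrt\delta+\frac{2\delta}a .
$$
\end{Lemma}
{\bf Proof}. Write $|\cdot|_1$ for the norm of $L^1(Q_T)$ and set $\kappa=a/b$. For $f\in L^1(Q_T)$ let
$$
\cH f(t)=\kappa^{-1}\int_0^tP_{(t-s)/\kappa}f(s)\,ds .
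$$
This is the unique solution $q$ of $\kappa q'+Aq=f$, $q(0)=0$. The operator $\cH$ is injective and $|\cH f(t)|_{L^1(\cO)}\le\kappa^{-1}\int_0^t|f|_{L^1(\cO)}$. It is compact on $L^2(Q_T)$, and $q',Aq\in L^2(Q_T)$ when $f\in L^2(Q_T)$. We shall use Kato's inequality in the form
\begin{equation}\label{kato}
\int_{Q_T}f\,\sign(\cH f)\ge0,\qquad f\in L^1(Q_T).
\end{equation}
To see it, let $\sigma$ be bounded, Lipschitz and nondecreasing with $\sigma(0)=0$, and let $\Sigma=\int_0^\cdot\sigma$. By convexity and Jensen's inequality,
$$
(q-P_\eps q,\sigma(q))\ge\int_\cO[\Sigma(q)-\Sigma(P_\eps q)]\ge0 .
$$
So $(Aq,\sigma(q))\ge0$ for $q\in D(A)$. Hence $\int_{Q_T}f\sigma(\cH f)\ge0$ for $f\in L^2(Q_T)$, and by density for $f\in L^1(Q_T)$. Letting $\sigma\to\sign$ gives \eqref{kato}.

{\em Step 1: the obstacle problem.} Put $w(t)=-\int_0^tv\,ds$ and $F=u-\kappa v$, so that $w=\cH F$. Let $\bar F$ be the truncation of $F$ to $[-2a,2a]$. Since $(|F|-2a)^+\le(|u|-a)^++\kappa(|v|-b)^+$, we have $|F-\bar F|_1\le\delta/b$.

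Let $\sigma_n(r)$ be the truncation of $nr$ to $[-4a,4a]$. Picard iteration in $C([0,T];L^1(\cO))$ gives solutions of
$$
p_n=\cH(F-\sigma_n(p_n)),\qquad \bar p_n=\cH(\bar F-\sigma_n(\bar p_n)).
$$
Applying \eqref{kato} to the difference, we get $|\sigma_n(p_n)-\sigma_n(\bar p_n)|_1\le\delta/b$. Along a subsequence, $\sigma_n(p_n)\to\mu$ and $\sigma_n(\bar p_n)\to\bar\mu$ weakly in $L^2(Q_T)$. By compactness of $\cH$ we may also assume that
$$
p_n\to p:=\cH(F-\mu),\qquad \bar p_n\to\bar p:=\cH(\bar F-\bar\mu)\qquad\text{a.e.}
$$
Consequently $|\mu|\le4a$, $\mu=4a\sign p$ on $N:=\{p\ne0\}$, $\bar\mu=4a\sign\bar p$ on $\{\bar p\ne0\}$, and $|\mu-\bar\mu|_1\le\delta/b$.

By \eqref{kato}, $0\le\int_{Q_T}(\bar F-\bar\mu)\sign\bar p\le-2a\,|\{\bar p\ne0\}|$. So $\bar p=0$ and $\bar\mu=\bar F$. Since $|\mu-\bar F|\ge2a$ on $N$, we conclude that
\begin{equation}\label{small}
|N|\le\frac\delta{2ab},\qquad |\mu-F|_1\le\frac{2\delta}b .
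\end{equation}

{\em Step 2: the energy of the truncation.} Write $w=y+p$ with $y=\cH\mu$, so that $\kappa y'+Ay=\mu$. On $N$ we use
$$
y'Ay\le\frac{\mu^2}{4\kappa}\le4ab .
$$
For a.e.\ $\xi$ the function $p(\cdot,\xi)$ is absolutely continuous, so $p'=0$ a.e.\ outside $N$. There $y'=-v$ and $Ay=u+\mu-F$, whence
$$
y'Ay=-uv+y'(\mu-F)\le|y'|\,|\mu-F| .
$$
Where $y'Ay>0$, the terms $\kappa y'$ and $Ay$ have the same sign, so $|y'|\le|\mu|/\kappa\le4b$. Thus $y'Ay\le4b|\mu-F|$ a.e.\ outside $N$. By \eqref{small},
$$
\frac12|A^{1/2}y(t)|_{L^2}^2=\int_0^t\!\!\int_\cO y'Ay\le4ab|N|+4b|\mu-F|_1\le10\delta .
$$
Hence $|y(t)|_{L^1(\cO)}\le C\sqrt\delta$. Finally $|p(t)|_{L^1(\cO)}\le\kappa^{-1}|F-\mu|_1\le2\delta/a$. $\Box$

\begin{Lemma}\label{tails}
Assume $\cI_+=\cI_-=\infty$. Let $\nu$ be a finite measure on $\Gamma$ with $\int J\,d\nu<\infty$, and put
$$
\alpha(a)=\int(|u|-a)^+d\nu(u,v),\qquad \beta(b)=\int(|v|-b)^+d\nu(u,v).
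$$
Then $\inf_{a,b\ge1}[\,b\alpha(a)+a\beta(b)\,]=0$.
\end{Lemma}
{\bf Proof}. Write $\alpha=\alpha_++\alpha_-$ and $\beta=\beta_++\beta_-$, where $\alpha_\pm(a)=\int(\pm u-a)^+d\nu$ and $\beta_\pm(b)=\int(\pm v-b)^+d\nu$. These functions are continuous and decrease to $0$.

Suppose that the infimum equals $4c>0$. Letting $b\to\infty$ shows that $\alpha(a)>0$ for all $a\ge1$. The function $\gamma(a)=2c/\alpha(a)$ is continuous and increases to $\infty$. For $a$ at least some $a_0\ge1$ we have $\gamma(a)\ge1$, and hence $a\beta(\gamma(a))\ge2c$. So $[a_0,\infty)$ is covered by the four closed sets
$$
F_{\sigma\tau}=\{a\ge a_0:\ \gamma(a)\alpha_\sigma(a)\ge c,\ \ a\beta_\tau(\gamma(a))\ge c\},\qquad\sigma,\tau\in\{+,-\}.
$$
Let $a,b>0$. By monotonicity, either all points of $\Gamma$ with $u>a$ have $v\ge b$, or all points of $\Gamma$ with $v>b$ have $u\ge a$. Therefore
$$
\min\{b\alpha_+(a),a\beta_+(b)\}\le\int_{\{u\ge a,\,v\ge b\}}uv\,d\nu ,
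$$
and the right-hand side tends to $0$ as $a\to\infty$. So $F_{++}$ is bounded, and in the same way so is $F_{--}$. Moreover $F_{-+}\cap F_{+-}\subset F_{++}$. By connectedness, some half-line $[a_1,\infty)$ lies in $F_{-+}$ or in $F_{+-}$.

Suppose it lies in $F_{-+}$. Distinguishing $b\ge\gamma(a)$ from $b<\gamma(a)$, we find
\begin{equation}\label{low}
\frac c{ab}\le\frac{\alpha_-(a)}a+\frac{\beta_+(b)}b\qquad\text{for all }a\ge a_1,\ b>0 .
\end{equation}
The substitution $r=r_+(L)$ gives, for $v\in\R$,
$$
\int_1^\infty\frac{(v-b_+(L))^+}{b_+(L)}\,dL\le\int_0^\infty(v-j'(r))^+dr\le j^*(v).
$$
Similarly $\int_1^\infty(-u-a_-(L))^+a_-(L)^{-1}dL\le j(u)$. Insert $a=a_-(L)$ and $b=b_+(L)$ in \eqref{low} and integrate. For large $L_1$ we obtain
$$
c\int_{L_1}^\infty r_+'\rho_-'\,dL\le\int J\,d\nu<\infty ,
$$
contrary to $\cI_+=\infty$. The case of $F_{+-}$ contradicts $\cI_-=\infty$ in the same way. $\Box$\bigskip

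\noindent{\bf Proof of Theorem \ref{main}(i)}. Let $X$ be any strong solution, with associated function $\eta$. Proposition \ref{fields}(a) gives a regular pair $(Y,\zeta)$ with values in $\Gamma$ and data $(x,B(X))$.

Fix $\omega$ outside a null set. The stochastic integrals cancel, so $u=X-Y$ and $v=\eta-\zeta$ satisfy the assumptions of Lemma \ref{trunc}. Let $\nu$ be the sum of the images of Lebesgue measure on $Q_T$ under $(X,\eta)$ and under $(Y,\zeta)$. At the levels $(2a,2b)$, the number $\delta$ of Lemma \ref{trunc} is at most $2[b\alpha(a)+a\beta(b)]$. By Lemma \ref{tails} it can be made arbitrarily small with $a,b\ge1$. Hence $\eta=\zeta$ and $X=Y$. So $(X,\eta)$ is regular, and $X=X^j$ by Proposition \ref{fields}(b). $\Box$

\subsection{Lamination of potentials}

From now on $x$ and $B$ are fixed. For $\theta\in(0,1]$ and $h\in\cK$ define the mixtures of $j$ and $h$ in time and in space by
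$$
M^t_\theta h=(1-\theta)j+\theta h,\qquad M^\xi_\theta h=\big((1-\theta)j^*+\theta h^*\big)^* .
$$
Let $\chi$ be the $1$-periodic function that equals $1$ on $[0,\theta)$ and $0$ on $[\theta,1)$. To each mixture we attach a direction $\bn\in\R^2$ and functions $\chi_\ell$ on $Q_T$, $\ell\in\mathbb N$:
$$
\begin{array}{lll}
\bn=(0,1),&\chi_\ell(t,\xi)=\chi(\ell t)&\text{for }M=M^t_\theta,\\[2pt]
\bn=(1,0),&\chi_\ell(t,\xi)=\chi(\ell\xi_1)&\text{for }M=M^\xi_\theta .
\end{array}
$$
In both cases $Mj=j$, $\|Mh-j\|_\infty=\theta\|h-j\|_\infty$, and $\chi_\ell\to\theta$ weakly$^*$ in $L^\infty$. For $Z\in\R^2$ and $c\in\R$ put
$$
\Phi(Z,c)=(1-\theta)\,g_j(Z-\theta c\bn)+\theta\,g_h(Z+(1-\theta)c\bn).
$$
The product $uv$ is affine in the direction $\bn$, and the conjugate of a sum of finite convex functions is the infimal convolution of their conjugates. Hence
\begin{equation}\label{infconv}
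\inf_{c\in\R}\Phi(Z,c)=g_{Mh}(Z).
\end{equation}
We apply $M$ to fields pointwise.

\begin{Lemma}\label{lamin}
Let $h$ be a field and let $M$ be one of the two mixtures. Let $h^{(\ell)}$ be the field equal to $h$ where $\chi_\ell=1$ and to $j$ elsewhere. Then $X^{h^{(\ell)}}\to X^{Mh}$ in $\cS$ as $\ell\to\infty$.
\end{Lemma}
{\bf Proof}. Write $k=Mh$ and $z=(X,\eta)=z^k$. We add a corrector to $z$ and apply \eqref{stab}.

Call $\psi$ {\em elementary} if it is a finite sum of products $f_i(\omega)\phi_i(t)u_i(\xi)$, where $f_i$ is bounded and $\mathcal F_{t_i}$-measurable, $\phi_i\in C_c^\infty(t_i,T)$, and $u_i,Au_i\in L^\infty(\cO)$. Every bounded predictable function on $\cQ$ is the limit in measure of a uniformly bounded sequence of elementary functions: approximate it by step functions, smooth the time factors, and apply $P_\eps$.

Fix an elementary $\psi$ and set
$$
\varphi_\ell=-\psi\int_0^t(\chi_\ell-\theta)\,ds\quad\text{if }M=M^t_\theta,\qquad
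\varphi_\ell=A^{-1}\big((\chi_\ell-\theta)\psi\big)\quad\text{if }M=M^\xi_\theta .
$$
Then $\varphi_\ell(0)=0$, the pairs $q_\ell=(A\varphi_\ell,-\partial_t\varphi_\ell)$ are uniformly bounded, and
\begin{equation}\label{corr}
q_\ell-(\chi_\ell-\theta)\psi\,\bn\to0\ \text{ in measure},\qquad\|A\varphi_\ell\|_\cS\to0 .
\end{equation}
In the first case this holds because $|\int_0^t(\chi_\ell-\theta)|\le1/\ell$. In the second case $(\chi_\ell-\theta)u_i\to0$ weakly in $L^2(\cO)$, hence strongly in $H$, and $A^{-1}((\chi_\ell-\theta)u_i)$ is bounded in $L^\infty(\cO)$ and tends to $0$ in $L^2(\cO)$.

Fix $\tau\in(0,1)$. By convexity, $J(\tau z+q)\le\tau J(z)+(1-\tau)J(q/(1-\tau))$. Together with \eqref{comp} this gives, for $q\in\R^2$ with $|q|\le R$,
\begin{equation}\label{dom}
(J+g_j+g_h)(\tau z+q)\le C_{\tau,R}\,(1+J(z)+|X\eta|)\in L^1(\cQ).
\end{equation}
So $z_\ell=\tau z+q_\ell$ is admissible with data $(\tau x,\tau B(X))$. It is regular, because $z$ is regular, $P_\eps z\to z$ in $L^1(\cQ)$, and $P_\eps q_\ell\to q_\ell$ boundedly and in measure. By \eqref{corr}, \eqref{dom} and continuity of the gaps,
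$$
g_{h^{(\ell)}}(z_\ell)-(1-\chi_\ell)\,g_j(\tau z-\theta\psi\bn)-\chi_\ell\,g_h(\tau z+(1-\theta)\psi\bn)\to0\quad\text{in }L^1(\cQ).
$$
Hence $\int_\cQ g_{h^{(\ell)}}(z_\ell)\to\int_\cQ\Phi(\tau z,\psi)$. Now \eqref{stab}, for the field $h^{(\ell)}$ and $\tilde z=z_\ell$, gives
\begin{equation}\label{limsup}
\limsup_{\ell\to\infty}\|X^{h^{(\ell)}}-X\|_\cS^2\le C(1-\tau)^2+C\int_\cQ\Phi(\tau z,\psi),
\end{equation}
with $C$ independent of $\tau$ and $\psi$. By \eqref{dom}, this extends to all bounded predictable $\psi$.

Enumerate the rationals, and let $\psi_n$ be the first minimizer of $\Phi(\tau z,\cdot)$ among the first $n$ of them. By \eqref{infconv}, the integrable functions $\Phi(\tau z,\psi_n)$ decrease to $g_k(\tau z)$. So the last integral in \eqref{limsup} may be replaced by $\int_\cQ g_k(\tau z)$. As $\tau\uparrow1$, we have $g_k(\tau z)\to g_k(z)=0$ and $g_k(\tau z)\le C+J(z)+|X\eta|$. The lemma follows by dominated convergence. $\Box$

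\subsection{Non-uniqueness}

The change $X\mapsto-X$ replaces $(\Psi,B,x)$ by $(-\Psi(-\,\cdot),-B(-\,\cdot),-x)$ and exchanges $\cI_+$ and $\cI_-$. So we may assume $\cI_+<\infty$. For $n\ge0$ let $a_n,\rho_n,b_n,r_n$ be the values of $a_-,\rho_-,b_+,r_+$ at $L=n+1$. Define
$$
\theta_{2n}=\frac{b_n+\rho_n}{b_{n+1}+\rho_n},\qquad
\theta_{2n+1}=\frac{a_n+r_{n+1}}{a_{n+1}+r_{n+1}},\qquad
\pi_i=\prod_{l<i}\theta_l .
$$
All $\theta_i$ lie in $(0,1]$. Let $M_i=M^t_{\theta_i}$ for even $i$ and $M_i=M^\xi_{\theta_i}$ for odd $i$.

\begin{Lemma}\label{stair}
We have $\prod_{n\ge0}\theta_{2n}=0$. Moreover, there are $K<\infty$ and $h_i\in\cK$, $i\ge0$, such that
$$
h_i=M_ih_{i+1},\qquad \|h_i-j\|_\infty\le K/\pi_i,\qquad b_n\in\partial h_{2n}(-a_n).
$$
\end{Lemma}
{\bf Proof}. By the integral test, $\cI_+<\infty$ gives $\sum_n1/(a_nb_n)<\infty$. By concavity, $\rho_{n+1}-\rho_n\le1/a_n$ and $r_{n+1}-r_n\le1/b_n$. Summation by parts then gives, uniformly in $N$,
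\begin{align*}
\frac{\rho_N}{b_N}+\sum_{n<N}\rho_n\Big(\frac1{b_n}-\frac1{b_{n+1}}\Big)&=\frac{\rho_0}{b_0}+\sum_{n<N}\frac{\rho_{n+1}-\rho_n}{b_{n+1}}\le C,\\
\frac{r_N}{a_N}+\sum_{n<N}r_{n+1}\Big(\frac1{a_n}-\frac1{a_{n+1}}\Big)&=\frac{r_0}{a_0}+\sum_{n<N}\frac{r_{n+1}-r_n}{a_n}\le C .
\end{align*}
Since
$$
\theta_{2n}\frac{b_{n+1}}{b_n}=\frac{1+\rho_n/b_n}{1+\rho_n/b_{n+1}}\le1+\rho_n\Big(\frac1{b_n}-\frac1{b_{n+1}}\Big),
$$
the first bound yields $\prod_{n<N}\theta_{2n}\le C/b_N\to0$. The second yields $\prod_{n<N}\theta_{2n+1}\le C/a_N$ in the same way. So $\pi_{2N}\le C/(a_Nb_N)$.

Consider the points
$$
Z_{2n}=(-a_n,b_n),\qquad Z_{2n+1}=(-a_n,b_{n+1}),
$$
$$
Y_{2n}=(-a_n,-\rho_n),\qquad Y_{2n+1}=(r_{n+1},b_{n+1}).
$$
By \eqref{ab}, $Y_i\in\Gamma$. Moreover $Z_i=(1-\theta_i)Y_i+\theta_iZ_{i+1}$, and $Z_{i+1}-Y_i$ is parallel to the direction attached to $M_i$. So \eqref{infconv} shows that, for $h\in\cK$,
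\begin{equation}\label{back}
g_h(Z_{i+1})=0\quad\Longrightarrow\quad g_{M_ih}(Z_i)=0 .
\end{equation}
Also, by \eqref{ab} and the two bounds above,
$$
g_j(Z_{2N})=j(-a_N)+j^*(b_N)+a_Nb_N\le a_N\rho_N+r_Nb_N+a_Nb_N\le Ca_Nb_N .
$$
Thus $K:=\sup_N\pi_{2N}\,g_j(Z_{2N})$ is finite.

For each $N$ put
$$
h^N_{2N}(u)=\max\{j(u),\ j(-a_N)+b_N(u+a_N)\},\qquad h^N_i=M_ih^N_{i+1}\quad(i<2N).
$$
Then $b_N\in\partial h^N_{2N}(-a_N)$ and $0\le h^N_{2N}-j\le g_j(Z_{2N})$. Hence $\|h^N_i-j\|_\infty\le K/\pi_i$ for $i\le2N$, and \eqref{back} gives $b_n\in\partial h^N_{2n}(-a_n)$ for $n\le N$.

For fixed $i$, the convex functions $h^N_i$ are locally uniformly bounded. Along a diagonal subsequence they converge locally uniformly, for every $i$, to functions $h_i$. Their conjugates converge as well, because the $h^N_i$ are superlinear uniformly in $N$. So all three relations pass to the limit. $\Box$

\begin{Lemma}\label{closure}
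For every $n$, the process $X^{h_{2n}}$ is a limit in $\cS$ of strong solutions of \eqref{eq}.
\end{Lemma}
{\bf Proof}. Fix $n$ and $\delta>0$. For $i\ge2n$ we construct decreasing sets $T_i\subset(0,T)$ and $\cO_i\subset\cO$, and we let $k_i$ be the field equal to $h_i$ on $T_i\times\cO_i$ and to $j$ elsewhere. Start with $T_{2n}\times\cO_{2n}=Q_T$.

Given $T_i$ and $\cO_i$, let $h$ be the field equal to $h_{i+1}$ on $T_i\times\cO_i$ and to $j$ elsewhere. Then $M_ih=k_i$. With the functions $\chi_\ell$ attached to $M_i$, intersect $T_i$ with $\{\chi_\ell=1\}$ if $i$ is even, and $\cO_i$ with $\{\chi_\ell=1\}$ if $i$ is odd. Leave the other factor unchanged. This defines $T_{i+1}$ and $\cO_{i+1}$, and $k_{i+1}=h^{(\ell)}$. By Lemma \ref{lamin} we can choose $\ell$ so large that
$$
\|X^{k_{i+1}}-X^{k_i}\|_\cS\le2^{-i-1}\delta ,
$$
and that the measure of the modified factor is multiplied by at most $(1+2^{-i})\theta_i$. Each $T_i$ is a finite union of intervals, and by Lemma \ref{stair}
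\begin{equation}\label{sets}
|T_i|\to0,\qquad|T_i\times\cO_i|\le C\pi_i .
\end{equation}

Write $z_i=(X_i,\eta_i)=z^{k_i}$. The processes $X_i$ converge in $\cS$ to some $X$ with $\|X-X^{h_{2n}}\|_\cS\le\delta$. By \eqref{comp}, Lemma \ref{energy}(c) and \eqref{sets},
$$
\int_\cQ J(z_i)\le\int_\cQ X_i\eta_i+\frac{2K}{\pi_i}|T_i\times\cO_i|\le\cD_{z_i}(0,T)+2KC ,
$$
which is bounded in $i$. So a subsequence of $z_i$ converges weakly in $L^1(\cQ)$ to a pair $z=(X,\eta)$ with $J(z)\in L^1(\cQ)$. Passing to the limit in \eqref{lin}, coefficient by coefficient, shows that $z$ is admissible with data $(x,B(X))$.

It remains to prove that $z\in\Gamma$ a.e. Let $(s,t)$ be an interval disjoint from some $T_m$. On this time interval $z_i\in\Gamma$ for all $i\ge m$. By weak lower semicontinuity, Lemma \ref{energy}(c), convergence in $\cS$ and Lemma \ref{energy}(a),
$$
\E\int_s^t\!\!\int_\cO J(z)\le\lim_{i\to\infty}\cD_{z_i}(s,t)=\cD_z(s,t)\le\E\int_s^t\!\!\int_\cO X\eta .
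$$
Hence $g_j(z)=0$ a.e.\ on $\Omega\times(s,t)\times\cO$. Since $|T_m|\to0$, countably many such intervals cover almost all of $(0,T)$. So $X$ is a strong solution. $\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{main}(ii)}. Suppose that only finitely many strong solutions lie in $\cS$. They form a closed set, so by Lemma \ref{closure} one of them, say $X$, equals $X^{h_{2n}}$ for infinitely many $n$. The equation determines $\eta$ from $X$, so $\eta\in\partial h_{2n}(X)$ a.e.\ for these $n$. Since $b_n\in\partial h_{2n}(-a_n)$, monotonicity gives
$$
(X+a_n)(\eta-b_n)\ge0\quad\text{a.e.\ in }\cQ
$$
for infinitely many $n$. This is impossible, because $X$ and $\eta$ are finite a.e.\ and $a_n,b_n\to\infty$. $\Box$

\end{document}
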